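\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Proper Bayes minimax estimation of normal means\\ with unknown and unequal variances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of $p$ normal means, each with its own unknown variance estimated on $n_i$ degrees of freedom. Improvements on the sample means in this model go back to Berger and Bock (1976), but to our knowledge none has been shown to be admissible, and it has not been known whether a proper Bayes estimator can be minimax. We construct such estimators. Under standardized quadratic loss, an explicit proper prior gives a minimax estimator for every $p\ge5$ if all $n_i\ge81$. Another does so for all sample sizes if $p\ge517$, even with only two observations per population. The construction also gives admissible minimax estimators in dimensions three and four if all $n_i\ge45$. Under the loss of Berger and Bock, we obtain admissible minimax estimators for every $p\ge3$, and proper Bayes ones for every $p\ge5$, once the $n_i$ exceed an absolute constant.
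\end{abstract}

\section{Introduction}

Suppose that $p$ normal populations, with unrelated means and variances, are sampled independently. After reduction by sufficiency, the data are independent variables
\begin{equation}\label{model}
X_i\sim N(\theta_i,v_i),\qquad S_i\sim v_i\chi^2_{n_i},\qquad i=1,\dots,p,
\end{equation}
where $n_i\ge1$ and both $\theta\in\mathbf R^p$ and $v\in(0,\infty)^p$ are unknown. Given weights $q_i>0$, we wish to estimate $\theta$ under one of the losses
\begin{equation}\label{losses}
L_1=\sum_i q_i\,\frac{(\delta_i-\theta_i)^2}{v_i},
\qquad
L_2=\frac{\sum_i q_i(\delta_i-\theta_i)^2}{\sum_i q_iv_i}.
\end{equation}
The standardized loss $L_1$ does not depend on the units used in each population. The loss $L_2$, used by Berger and Bock \cite{BB}, orders estimators in the same way as weighted squared error. Under either loss, $X$ has constant risk and is minimax, since it is minimax for each fixed $v$. Hence any estimator that dominates $X$ is minimax. For $p\le2$ there is no such estimator, since $X$ is admissible for each fixed $v$ \cite{JS,Brown}.

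For $p\ge3$ and known variances, $X$ is dominated by the James--Stein estimator \cite{JS} and its relatives, and one can ask for an improvement that cannot itself be improved. Strawderman \cite{S71} found proper Bayes, hence admissible, minimax estimators for $p\ge5$. Berger \cite{B76} gave admissible minimax estimators for $p\ge3$ and arbitrary known covariance, and further classes of priors appear in \cite{FSW}. When there is one common unknown variance, Strawderman \cite{S73} obtained proper Bayes minimax estimators for $p\ge5$ and sufficiently many degrees of freedom. Admissible minimax estimators for $p=3,4$ in that model were found only recently, by Maruyama and Strawderman \cite{MS23}, following their work in \cite{MS21}.

Less is known for the model \eqref{model}. Berger and Bock \cite{BB} gave James--Stein type estimators that dominate $X$ under $L_2$. Later work \cite{BBBCG,Gleser} extended this approach to a completely unknown covariance matrix with a Wishart estimate, a setting in which Lin and Tsai \cite{LT} studied generalized Bayes rules. We know of no estimator that has been proved both admissible and minimax in \eqref{model} when $p\ge3$. The difficulty is that there are $p$ nuisance parameters, and the information about each stays bounded as $p$ grows. In particular, a posterior distribution may attribute a large $|X_i|$ to a large $v_i$, and then shrink that coordinate far too much.

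In this paper we show that proper Bayes minimax estimators exist in the model \eqref{model}. Under $L_1$, we give explicit priors that achieve this whenever $p\ge517$, with no condition on the $n_i$, and whenever all $n_i\ge2$ and
\[
\sum_{i=1}^p\frac{n_i-8}{n_i+10}>4 .
\]
The last condition reduces to the classical $p\ge5$ as the degrees of freedom increase. With $2$ in place of $4$, it gives admissible minimax estimators, and reduces to $p\ge3$. For equal degrees of freedom $n$, these results establish existence for all but finitely many pairs $(p,n)$ with $p\ge5$ and $p\ge3$, respectively. Under $L_2$ we obtain the same dimensions, $5$ and $3$, when all $n_i$ exceed a constant that depends on neither $p$ nor the weights.

In Section~\ref{sec:bayes}, we recall the form of Bayes estimators under normal mixture priors and give a criterion for their admissibility. In Section~\ref{sec:prior}, we introduce priors whose marginal densities are explicit. In Section~\ref{sec:main}, we bound the unbiased risk estimate one coordinate at a time and obtain our main result, Theorem~\ref{main}. Section~\ref{sec:examples} evaluates its constants in three examples. Section~\ref{sec:BB} treats the loss $L_2$.

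\section{Bayes shrinkage estimation with unknown variances}\label{sec:bayes}

Both losses have the form $\sum_iw_i(v)(\delta_i-\theta_i)^2$ with $\sum_iw_iv_i$ constant. We use priors under which, independently for each $i$,
\begin{equation}\label{normalmix}
\theta_i\mid\kappa,v\sim N\Big(0,\;v_i\,\frac{1-\kappa_i}{\kappa_i}\Big).
\end{equation}
Here $(\kappa,v)\in(0,1)^p\times(0,\infty)^p$ is a function of hyperparameters with a $\sigma$-finite prior $\Pi$. Given $(\kappa,v)$, the data have density
\begin{equation}\label{f}
f(x,s\mid\kappa,v)\propto\prod_i\kappa_i^{1/2}\,v_i^{-(n_i+1)/2}\,s_i^{n_i/2-1}
\exp\Big\{-\frac{s_i+\kappa_ix_i^2}{2v_i}\Big\},
\end{equation}
and the posterior mean of $\theta_i$ is $(1-\kappa_i)x_i$. If $0<W_i(x,s)=\int w_if\,d\Pi<\infty$, the generalized Bayes estimator is therefore
\begin{equation}\label{bayes}
\delta^\Pi_i=x_i+g_i,\qquad g_i=-\frac{x_i}{W_i}\int w_i\kappa_if\,d\Pi .
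\end{equation}
The next lemma is an application of Blyth's method \cite{Blyth} with dominated convergence, as in \cite{BH,MS21}.

\begin{lemma}\label{adm}
If $\int\sum_iw_iv_i\kappa_i\,d\Pi<\infty$, then $\delta^\Pi$ is admissible.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the restrictions of $\Pi$ to an increasing, exhausting sequence of sets of finite positive measure. Define $W_{ij}$ and $g_{ij}$ from $\Pi_j$ as above. Then $W_{ij}\uparrow W_i$ and $g_{ij}\to g_i$. The Bayes risk of an estimator $x+g'$ under $\Pi_j$ exceeds the finite minimum by
\[
e_j(g')=\iint\sum_iW_{ij}\,(g_i'-g_{ij})^2\,dx\,ds .
\]
By the Cauchy--Schwarz inequality, both $W_{ij}g_{ij}^2$ and $W_{ij}g_i^2$ are at most $x_i^2\int w_i\kappa_i^2f\,d\Pi$. The integral of this bound over $(x,s)$ is $\int w_iv_i\kappa_i\,d\Pi<\infty$, so $e_j(g)\to0$. If the risk of $x+g'$ nowhere exceeds that of $\delta^\Pi$, then $e_j(g')\le e_j(g)\to0$. Fatou's lemma gives $g'=g$ almost everywhere.
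\end{proof}

\section{Priors with explicit marginals}\label{sec:prior}

In Sections~\ref{sec:prior}--\ref{sec:examples} the loss is $L_1$. Our priors are of the global--local type \cite{PS}: each $\kappa_i$ is the product of a common factor and a factor of its own. The local factor is tied to $v_i$ in a way that makes the marginal density elementary.

We begin with one coordinate and omit its index. Choose $\epsilon,\rho\in(0,1)$ and put
\[
N=n+1,\qquad c=(1-\epsilon)\rho N,\qquad \gamma=\tfrac12(1-\epsilon)(1-\rho)N .
\]
We always require $c>1$. Let $\Gamma$ be the measure on $(B,\eta_1,\eta_2,\eta_3)\in(0,1)\times(0,\infty)^3$ with density
\[
B^{c/2-1}(1-B)^{(c-1)/2}\;\eta_1^{(c-3)/2}\,\eta_2^{\gamma-1}\,\eta_3^{\epsilon N-1}e^{-\eta_3/2}\;\eta^{-n/2},
\qquad \eta=\eta_1+\eta_2+\eta_3 .
\]
For $\tau\in(0,1]$, set $v=1/\eta$ and $\kappa=\tau B\eta_1/\eta$.

\begin{lemma}\label{marg}
The measure $\Gamma$ is finite. The marginal density of $(X,S)$ under $\Gamma$ and \eqref{normalmix} is, up to a constant not depending on $\tau$,
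\begin{equation}\label{onemarg}
\tau^{1/2}\,s^{(\epsilon N-3)/2}(1+s)^{-\epsilon N}\,\big(1+\sqrt{1+\tau x^2/s}\,\big)^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
The density \eqref{f} is proportional to
\[
(\tau B\eta_1)^{1/2}\,\eta^{n/2}\,s^{n/2-1}
\exp\{-\eta_1(s+\tau Bx^2)/2-(\eta_2+\eta_3)s/2\}.
\]
Integrating over $\eta_1,\eta_2,\eta_3$ leaves a constant multiple of
\[
\tau^{1/2}s^{n/2-1-\gamma-c/2}(1+s)^{-\epsilon N}\int_0^1\{B(1-B)\}^{(c-1)/2}(1+Bu)^{-c/2}\,dB,
\qquad u=\tau x^2/s .
\]
The exponent of $s$ equals $(\epsilon N-3)/2$. By \cite[15.3.1 and 15.1.13]{AS}, the integral is a constant multiple of
\[
{}_2F_1\Big(\frac c2,\frac{c+1}2;c+1;-u\Big)=2^c\big(1+\sqrt{1+u}\,\big)^{-c}.
\]
This proves \eqref{onemarg}. Since $c>1$, its integral over $x$ is a finite multiple of $s^{\epsilon N/2-1}(1+s)^{-\epsilon N}$, which is integrable on $(0,\infty)$. By Tonelli's theorem, $\Gamma$ is finite.
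\end{proof}

Now give each coordinate its own $\rho_i$, and hence its own $c_i$ and $\Gamma_i$, with a common $\epsilon$. Choose $b>0$ and $a_i\in(0,1]$. We link the coordinates through a global factor $\lambda$ by taking
\begin{equation}\label{prior}
\tau_i=a_i\lambda,\qquad
\Pi=\lambda^{(b-p)/2-1}\mathbf 1_{(0,1)}(\lambda)\,d\lambda\otimes\Gamma_1\otimes\dots\otimes\Gamma_p .
\end{equation}
This prior is proper exactly when $b>p$. Write
\[
t_i=x_i^2/s_i,\qquad u_i=a_i\lambda t_i,\qquad z_i=(1+u_i)^{-1/2},\qquad y_i=1-z_i .
\]
By Lemma~\ref{marg}, the posterior density of $\lambda$ is
\begin{equation}\label{post}
\pi(\lambda)\propto\lambda^{b/2-1}\prod_i\big(1+\sqrt{1+u_i}\,\big)^{-c_i},\qquad0<\lambda<1 .
\end{equation}
In this section and the next, $\E$, $\Var$, $\Cov$ and a bar all refer to \eqref{post}. Thus $\bar y_i=\E y_i$. We shall repeatedly use
\begin{equation}\label{score}
2u\,\frac{d}{du}\log\big(1+\sqrt{1+u}\,\big)=1-(1+u)^{-1/2}.
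\end{equation}

\begin{lemma}\label{form}
The generalized Bayes estimator for the prior \eqref{prior} is
\begin{equation}\label{est}
\delta_i=\Big(1-\frac{\phi_i}{t_i}\Big)x_i,\qquad
\phi_i=\frac{r_i\bar y_i}{1-r_i\bar y_i},\qquad
r_i=\frac{c_i}{K_i},\qquad K_i=N_i\Big(1+\epsilon\,\frac{s_i-1}{s_i+1}\Big),
\end{equation}
extended continuously to $x_i=0$. Moreover, $\omega\rho_i<r_i<\rho_i$, where $\omega=(1-\epsilon)/(1+\epsilon)$.
\end{lemma}

\begin{proof}
Let $M=\int f\,d\Pi$. After the powers of the $s_i$ in \eqref{f} are removed, $M$ is a finite Laplace transform, so we may differentiate under the integral. This gives the Tweedie-type formulas (compare \cite{ZS})
\[
-x_i\int\frac{\kappa_i}{v_i}f\,d\Pi=\partial_{x_i}M,\qquad
s_i\int\frac f{v_i}\,d\Pi=(n_i-2)M-2s_i\,\partial_{s_i}M .
\]
By \eqref{onemarg} and \eqref{score},
\[
x_i\partial_{x_i}\log M=-c_i\bar y_i,\qquad
2s_i\partial_{s_i}\log M=n_i-2-K_i+c_i\bar y_i .
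\]
Substitution in \eqref{bayes} yields $g_i=-(s_i/x_i)\,c_i\bar y_i/(K_i-c_i\bar y_i)$. The bounds on $r_i$ follow from $(1-\epsilon)N_i<K_i<(1+\epsilon)N_i$.
\end{proof}

\section{Minimaxity under standardized loss}\label{sec:main}

The estimator \eqref{est} requires only one-dimensional integrals. We shall bound the contribution of each coordinate to its risk by an expression that is linear in $y_i$. The sum of these expressions can then be controlled by integrating by parts in $\lambda$.

Following Stein \cite{Stein} and Efron and Morris \cite{EM}, define
\[
\hat\Delta_i=2\,\partial_{x_i}g_i+(n_i-2)\frac{g_i^2}{s_i}+2\,\partial_{s_i}(g_i^2).
\]
In the next two lemmas we omit the index of the coordinate under study and assume $x\ne0$. A dot denotes $x\,\partial_x$, with the other coordinates held fixed.

\begin{lemma}\label{sure}
The risk of \eqref{est} minus that of $X$ is the sampling expectation of $\sum_iq_i\hat\Delta_i$. For each coordinate,
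\begin{equation}\label{sureineq}
t\hat\Delta\le(n+2)\phi^2+2\phi-2(1+\phi)\dot\phi,
\end{equation}
where
\begin{equation}\label{phidot}
\dot\phi=\frac{r}{(1-r\bar y)^2}\,\big\{\E(z-z^3)-c\Var z\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot y=z-z^3$, and $x\,\partial_x\log\pi=-c(y-\bar y)$ by \eqref{score}. This gives \eqref{phidot}. Since $\bar y$ depends on $(x,s)$ only through $t$,
\[
s\,\partial_s\phi=-\tfrac12\dot\phi-\phi(1+\phi)\,sK'/K,
\]
and $sK'/K$ is nonnegative and bounded. From $g=-s\phi/x$ we obtain
\[
\partial_xg=\frac{\phi-\dot\phi}t,\qquad \frac{g^2}s=\frac{\phi^2}t,\qquad
\partial_s(g^2)=\frac{2\phi^2+2\phi\,s\,\partial_s\phi}t ,
\]
and \eqref{sureineq} follows.

Next, $\phi$ and $|\dot\phi|$ are bounded by a constant times $\bar y\le\min(1,t/2)$. The three quantities in the last display are therefore bounded. We may thus integrate by parts against the normal and chi-square densities. The boundary term at $s=0$ is $O(s^{n/2})$, which vanishes for every $n\ge1$. It follows that $2(X-\theta)g/v$ has the same mean as $2\partial_xg$, and that $g^2/v$ has the same mean as $(n-2)g^2/S+2\partial_s(g^2)$.
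\end{proof}

For $0<r<1$ and $0\le z\le1$, put $D=1-r(1-z)$ and $\xi=z/D$. Then $0\le\xi\le1$ and $(1-r)/D=1-r\xi$. Define
\begin{align}
k_*(r,z)&=\frac{(1+nr)\,\xi^2}{1+z}+(1-r\xi)(1+\xi+2\xi^2),\label{kstar}\\
A_*(r,z)&=\frac32+\frac{2\xi^2(1+2z+c)}{D\,(1+z)}.\label{Astar}
\end{align}
We call $(k,A)$ a \emph{bounding pair} for the coordinate if $k\ge3/2$ and if $k_*(r,z)\le k$ and $A_*(r,z)\le A$ for all $r\in[\omega\rho,\rho]$ and $z\in[0,1]$.

\begin{lemma}\label{key}
If $(k,A)$ is a bounding pair, then
\[
\hat\Delta\le a\,r\,\big\{A\Cov(\lambda,y)+k\bar\lambda\bar y-\bar\lambda\big\}.
\]
\end{lemma}

\begin{proof}
Evaluate $D$ and $\xi$ at $\bar z=1-\bar y$, so that $\phi=r\bar y/D$ and $1+\phi=1/D$. Let
\[
u_0=\bar z^{-2}-1=\bar y(1+\bar z)/\bar z^2 .
\]
Since $\E z^3=\bar z^3+\E[(z-\bar z)^2(z+2\bar z)]$, Lemma~\ref{sure} gives
\[
\frac{t\hat\Delta}r\le u_0\Big\{\xi^2\,\frac{2+nr\bar y}{1+\bar z}-2\xi^3\Big\}
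+\frac2{D^3}\,\E\big[(z-\bar z)^2(z+2\bar z+c)\big].
\]
The expression in braces equals $\bar y\,k_*(r,\bar z)-1$. This follows from
\[
\frac{2+nr\bar y}{1+\bar z}=1+\frac{(1+nr)\bar y}{1+\bar z},\qquad
1+\xi^2-2\xi^3=(1-\xi)(1+\xi+2\xi^2),\qquad 1-\xi=(1-r\xi)\bar y .
\]
It is therefore at most $k\bar y-1$.

Because $u=z^{-2}-1$, we have the identities
\[
\E u-u_0=\E\Big[(z-\bar z)^2\,\frac{2z+\bar z}{z^2\bar z^3}\Big],\qquad
\Cov(u,y)=\E\Big[(z-\bar z)^2\,\frac{z+\bar z}{z^2\bar z^2}\Big].
\]
Using the first of them,
\begin{equation}\label{mid}
\frac{t\hat\Delta}r\le(k\bar y-1)\E u+\E\Big[(z-\bar z)^2\,\frac{z+\bar z}{z^2\bar z^2}\,(J_1+J_2)\Big],
\end{equation}
where
\[
J_1=\frac{2\xi^2}D\cdot\frac{z^2(z+2\bar z+c)}{z+\bar z},\qquad
J_2=\frac{(1-k\bar y)(2z+\bar z)}{\bar z(z+\bar z)} .
\]
The function $J_1$ increases with $z\le1$, so $J_1\le A_*(r,\bar z)-3/2$. If $J_2>0$, it also increases with $z$, and $k\ge3/2$ gives
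\[
J_2\le\frac{(3\bar z-1)(2+\bar z)}{2\bar z(1+\bar z)}\le\frac32 .
\]
Hence $J_1+J_2\le A$, and the last term in \eqref{mid} is at most $A\Cov(u,y)$. Substituting $u=a\lambda t$ completes the proof.
\end{proof}

The next lemma is the usual integration by parts for power mixing densities \cite{S71,FSW}.

\begin{lemma}\label{parts}
Let $\Psi=\sum_ic_iy_i$. Then $\E\Psi\le b$ and $\Cov(\lambda,\Psi)\le2\bar\lambda$.
\end{lemma}

\begin{proof}
By \eqref{post} and \eqref{score}, $2(\lambda\pi)'=(b-\Psi)\pi$. Also $\lambda\pi(\lambda)\to0$ as $\lambda\to0$. Integrating against $1$ and against $\lambda$ gives
\[
\E(b-\Psi)=2\pi(1),\qquad \E[\lambda(b-\Psi)]=2\pi(1)-2\bar\lambda .
\]
Thus $\E\Psi\le b$ and $\Cov(\lambda,\Psi)=2\bar\lambda-2\pi(1)(1-\bar\lambda)\le2\bar\lambda$.
\end{proof}

It remains to scale the coordinates so that their bounds can be added. This is the role of the $a_i$.

\begin{theorem}\label{main}
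Let $(k_i,A_i)$ be bounding pairs. Set $a_i=\alpha c_i/(q_i\rho_ik_i)$, where $\alpha>0$ is any constant for which all $a_i\le1$. If
\begin{equation}\label{cond}
0<b<\omega\sum_i\frac{c_i}{k_i}-2\max_i\frac{A_i}{k_i},
\end{equation}
then the estimator \eqref{est} has strictly smaller risk than $X$ under $L_1$ at every $(\theta,v)$. It is admissible if $b>p-2$, and proper Bayes if $b>p$.
\end{theorem}

\begin{proof}
Since $y_i$ increases with $\lambda$, we have $\Cov(\lambda,y_i)\ge0$. Let $\mu=\max_iA_i/k_i$. Lemma~\ref{key} and $\omega\rho_i<r_i<\rho_i$ give, for almost all data,
\[
q_i\hat\Delta_i\le\alpha\Big\{\mu\Cov(\lambda,c_iy_i)+\bar\lambda\,c_i\bar y_i-\omega\bar\lambda\,\frac{c_i}{k_i}\Big\}.
\]
Summing and applying Lemma~\ref{parts},
\[
\sum_iq_i\hat\Delta_i\le\alpha\bar\lambda\Big\{2\mu+b-\omega\sum_i\frac{c_i}{k_i}\Big\}<0 .
\]
Domination follows from Lemma~\ref{sure}. Finally, $w_iv_i\kappa_i\le q_i\lambda$ and the $\Gamma_i$ are finite. So Lemma~\ref{adm} applies when $\int_0^1\lambda^{(b-p)/2}d\lambda<\infty$, that is, when $b>p-2$.
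\end{proof}

To check \eqref{cond}, it is enough to compute the constants at $\epsilon=0$.

\begin{corollary}\label{cor}
Choose $\rho_i\in(0,1)$ with $\rho_iN_i>1$. Suppose that $k_i\ge3/2$ and $A_i$ bound \eqref{kstar} and \eqref{Astar} for all $z\in[0,1]$ when $r=\rho_i$ and $c=\rho_iN_i$. Put
\[
\nu=\sum_i\Big(\frac{\rho_iN_i}{k_i}-1\Big)-2\max_i\frac{A_i}{k_i}.
\]
If $\nu>0$, the family \eqref{est} contains a proper Bayes minimax estimator. If $p\ge3$ and $\nu>-2$, it contains an admissible minimax estimator.
\end{corollary}

\begin{proof}
Fix $b\in(p,p+\nu)$ in the first case and $b\in(p-2,p+\nu)$ in the second. The functions \eqref{kstar} and \eqref{Astar} are continuous in $(r,c)$, uniformly in $z\in[0,1]$. Hence there are bounding pairs that tend to $(k_i,A_i)$ as $\epsilon\to0$. The right side of \eqref{cond} then tends to $p+\nu$.
\end{proof}

\section{Examples of proper Bayes minimax estimators}\label{sec:examples}

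The choice $\rho=1/2$ suits large samples, while small samples require $\rho$ near one. Throughout, write
\[
P=\frac{\xi^2}{1+z},\qquad Q=(1-r\xi)(1+\xi+2\xi^2),\qquad\text{so that}\qquad k_*=(1+nr)P+Q .
\]

\begin{example}[The choice $\rho=1/2$]\label{ex1}
Suppose that all $n_i\ge2$ and $\epsilon<1/5$, so that $c_i>1$. For $r\le1/2$ we have $D\ge(1+z)/2$, and hence
\[
P\le\frac{4z^2}{(1+z)^3}\le\frac12,\qquad \frac PD\le\frac{8z^2}{(1+z)^4}\le\frac12 .
\]
The derivative of $Q$ in $\xi$ is $1-r+(4-2r)\xi-6r\xi^2>0$, so $Q\le4(1-r)$. For $r\in[\omega/2,1/2]$, it follows that
\[
k_*\le\frac{n+10}4+2(1-\omega)\le\frac{n+10}{4\omega},\qquad
A_*\le c+\frac92\le\frac{n+10}2 .
\]
The rightmost quantities form a bounding pair with $A/k\le2$. Since $\omega^2(1-\epsilon)\ge1-5\epsilon$, condition \eqref{cond} holds whenever
\[
0<b<(1-5\epsilon)\sum_i\Big(1+\frac{n_i-8}{n_i+10}\Big)-4 .
\]
\end{example}

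\begin{example}[The choice $\rho=3/4$]\label{ex2}
We apply Corollary~\ref{cor}. Here $\xi=4z/(1+3z)$, and $P\le1/2$ because
\[
(1+3z)^2(1+z)-32z^2=(1-z)^2(1+9z)\ge0 .
\]
Also $Q=1+\xi/4+\xi^2(5-6\xi)/4$. This is at most $5/4$ for $\xi\ge5/6$, and at most $1+5/24+125/972<11/8$ for $\xi\le5/6$. So we may take $k=3(n+5)/8$. Next,
\[
\frac PD=\frac{\xi^2(4-3\xi)^2}{4-2\xi}\le\frac89,
\]
so we may take $A=3/2+(16/9)(3+c)=(8n+49)/6$. Then $A/k\le38/9$ for $n\ge1$, and
\[
\nu>\sum_i\frac{n_i-3}{n_i+5}-9 .
\]
\end{example}

\begin{example}[The choice $\rho=19/20$]\label{ex3}
We again apply Corollary~\ref{cor}. All decimals in this example are exact. Now $P=\xi^2(1-0.95\xi)/(1-0.9\xi)$, and
\begin{align*}
(1-0.9\xi)(1.82-1.95P-Q)
&=0.82-0.788\xi-2.955\xi^2+4.6975\xi^3-1.71\xi^4\\
&=(\xi-0.8)^2(1.2778+1.9615\xi-1.71\xi^2)+0.002208+0.00112\xi ,
\end{align*}
which is positive on $[0,1]$. Thus $1.95P+Q\le1.82$, and in particular $0.95P\le0.91$. Consequently
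\[
k_*=(1.95P+Q)+0.95(n-1)P\le0.91N .
\]
Moreover, $(1+2z+c)/(1+z)\le1+c$, and
\[
\frac{\xi^2}D=20\xi^2(1-0.95\xi)\le\frac{80}{27(0.95)^2}<3.3 .
\]
Since $N\ge2$, we get $A_*\le1.5+6.6(1+0.95N)\le10.32N$. With $k=0.91N$ and $A=10.32N$, we find $\nu=(4p-2064)/91$, whatever the $n_i$ are. This is positive for $p\ge517$.
\end{example}

Together, the three examples prove the following result.

\begin{theorem}\label{summary}
Under $L_1$, with arbitrary weights $q_i>0$, the family \eqref{est} contains a proper Bayes estimator that dominates $X$ in each of these cases:
\begin{enumerate}
\item[(i)] all $n_i\ge2$ and $\sum_i(n_i-8)/(n_i+10)>4$;
\item[(ii)] $\sum_i(n_i-3)/(n_i+5)\ge9$;
\item[(iii)] $p\ge517$.
\end{enumerate}
It contains an admissible estimator that dominates $X$ if (i) holds with $2$ in place of $4$, or if (ii) holds with $7$ in place of $9$.
\end{theorem}

For instance, a proper Bayes minimax estimator exists if $p\ge5$ and all $n_i\ge81$, if $p\ge20$ and all $n_i\ge10$, or if $p\ge45$ and all $n_i\ge5$. An admissible minimax estimator is obtained if $p\ge3$ and all $n_i\ge45$.

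\section{Minimaxity under the loss of Berger and Bock}\label{sec:BB}

Under $L_2$ we use a different construction. Given $v$, we take a prior of the kind introduced by Berger \cite{B76} for known variances. We then show that the error caused by not knowing $v$ is small relative to the gain from shrinkage, uniformly in the parameters.

\begin{theorem}\label{BBthm}
There is an absolute constant $n_0$ with the following property. If $p\ge3$ and all $n_i\ge n_0$, then for any weights $q_i>0$, the estimator constructed below is admissible and has strictly smaller risk than $X$ under $L_2$ at every $(\theta,v)$. It is proper Bayes if $p\ge5$.
\end{theorem}

\begin{proof}
Rescaling the coordinates, we may assume that all $q_i=1$. Suppose first that $3\le p\le9$. Put $b=2p-9/2$ and $h=h(v)=\min_jv_j$. In \eqref{normalmix}, let
\[
\kappa_i=\frac{\lambda h}{v_i},\qquad
d\Pi_0=\lambda^{(b-p)/2-1}\mathbf 1_{(0,1)}(\lambda)\,d\lambda\,\prod_i(1+v_i)^{-3}dv_i .
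\]
Our estimator is the posterior mean under $\Pi_0$, which is the Bayes estimator under $L_2$ for $\Pi=(\sum_jv_j)\Pi_0$. For $p\ge5$ we have $b>p$, so both $\Pi_0$ and $\Pi$ are finite. For every $p\ge3$ we have $b>p-2$, so
\[
\int\sum_iw_iv_i\kappa_i\,d\Pi=p\int\lambda h\,d\Pi_0<\infty,
\]
and Lemma~\ref{adm} gives admissibility.

\emph{The risk difference.} Let $v$ now denote the true variance vector and $V$ the variance vector under the posterior. Write $\E$ for posterior expectation under $\Pi_0$. Then $g_i=-x_i\E\kappa_i$. By Stein's identity \cite{Stein}, the difference from $X$ in mean squared error is the sampling expectation of
\begin{equation}\label{four}
\hat\Delta=\sum_i\Big\{-2v_i\E\kappa_i+2v_ix_i^2\,\E\frac{\kappa_i^2}{V_i}
-2v_ix_i^2\,\E\kappa_i\,\E\frac{\kappa_i}{V_i}+x_i^2(\E\kappa_i)^2\Big\}.
\end{equation}
The bounds below supply the integrability needed for this identity.

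\emph{Known variances.} Define
\[
T(v)=h(v)\sum_i\frac{x_i^2}{v_i^2},\qquad
F_j(T)=\int_0^1\lambda^{b/2+j-1}e^{-\lambda T/2}d\lambda,\qquad \Lambda_j=\frac{F_j}{F_0}.
\]
Integration by parts gives
\begin{equation}\label{rec}
TF_{j+1}=(b+2j)F_j-2e^{-T/2}.
\end{equation}
Hence $T\Lambda_1\le b$, $T\Lambda_2\le(b+2)\Lambda_1$ and $T(\Lambda_2-\Lambda_1^2)\le2\Lambda_1$. If the posterior is conditioned on $V=v$, the four terms of \eqref{four}, each summed over $i$, become
\begin{equation}\label{known}
-2ph\Lambda_1,\qquad 2hT\Lambda_2,\qquad -2hT\Lambda_1^2,\qquad hT\Lambda_1^2 ,
\end{equation}
all evaluated at $v$. Their sum is at most $(4+b-2p)h\Lambda_1=-h\Lambda_1/2$. The sum of their absolute values is at most $(2p+4+5b)h\Lambda_1\le90h\Lambda_1$.

\emph{Unknown variances.} Let $\E^*$ refer to independent $V_i=s_i/\chi^2_{n_i}$, with $s$ fixed, and put $G(V)=h(V)^{p/2}\prod_i(1+V_i)^{-3}$. By \eqref{f}, each posterior moment in \eqref{four} has the form
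\[
\E[\lambda^jH(V)]=\frac{\E^*[G(V)H(V)F_j(T(V))]}{\E^*[G(V)F_0(T(V))]},
\]
where $j\in\{1,2\}$ and $H$ is one of $h/V_i$, $h/V_i^2$ and $h^2/V_i^3$. By \eqref{rec}, we have $0\le-TF_j'/F_j\le b/2+j$. Therefore the logarithm of each integrand differs from its value at $V=v$ by at most $C\,d(V,v)$, where
\[
d(V,v)=\sum_i|\log(V_i/v_i)|
\]
and $C$ is an absolute constant. In particular, $C$ does not depend on $x$ or $v$.

Put $Y=\E^*e^{Cd(V,v)}$. Each numerator and denominator is within a factor $Y$ of its integrand at $V=v$, the lower bound following from Jensen's inequality. Each term of \eqref{four} is thus within a factor $Y^4$ of its known-variance value. Comparison with \eqref{known} gives
\[
\hat\Delta\le h(v)\,\Lambda_1(T(v))\,\big\{-\tfrac12+90(Y^4-1)\big\}.
\]
The factor outside the braces is positive, bounded and a function of $X$ alone, while $Y$ is a function of $S$ alone. By Jensen's inequality, the sampling mean of $Y^4$ is at most the product over $i$ of the means of $\exp(4C|\log R_i|)$, where $R_i$ is a ratio of two independent $\chi^2_{n_i}$ variables. This product is free of $v$ and tends to $1$ as $\min_in_i\to\infty$. Choose $n_0$ so that it is less than $1+1/180$ whenever $p\le9$ and all $n_i\ge n_0$. Then the mean of $\hat\Delta$ is negative.

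\emph{Larger dimensions.} If $p\ge10$, split the coordinates into blocks of sizes between $5$ and $9$, and let $\Pi_0$ be the product of the priors above. The posterior mean acts separately on the blocks, and the differences in mean squared error add. The measure $\Pi=(\sum_jv_j)\Pi_0$ is finite, so Lemma~\ref{adm} again applies.
\end{proof}

\section{Concluding remarks}

We have shown that proper Bayes minimax estimation remains possible when every mean has its own unknown variance. With enough degrees of freedom, five coordinates suffice, as they do when the variances are known, and three suffice for an admissible improvement on $X$. Under standardized loss, a sufficiently large number of populations compensates for any lack of replication within them.

Our conditions are sufficient, and we have not optimized the constants. We do not know whether proper Bayes minimax estimators exist for the finitely many pairs $(p,n)$ with $p\ge5$ that Theorem~\ref{summary} leaves out. Nor have we proved that they fail to exist for $p=3,4$, as they do when the variances are known \cite{Brown}. Finally, the proof of Theorem~\ref{BBthm} requires accurate variance estimates. Whether case (iii) of Theorem~\ref{summary} has an analogue under $L_2$ remains open.

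\end{document}
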